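\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remarka}[theorem]{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\hfill\rule{2mm}{2mm}\end{remarka}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\def\Ent{{\rm Ent}}
\def\Ex{{\mathbb E}}

\title{Graph covers and Sidorenko's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Sidorenko's conjecture asserted that a bipartite graph with $m$ edges has density at least $p^m$ in every graph of edge density $p$. It was recently disproved, together with the forcing conjecture. We show that at any fixed density both statements become true after passing to a finite cover. For every connected graph $H$ and every $p_0>0$ there is a connected finite cover of $H$ that satisfies Sidorenko's inequality at all densities $p\ge p_0$. Unless $H$ is a tree, equality holds only in the quasi-random case. In particular every connected graph has a finite cover that is common, for any prescribed number of colours.

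For biregular graphs we also obtain results that hold at all densities simultaneously. Every such graph has covers that satisfy the inequality with exponent $(1+\epsilon)m$, and for all degrees there are biregular graphs of arbitrarily large girth that satisfy it exactly.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with $e(G)$ edges. For a symmetric measurable $w:[0,1]^2\to[0,1]$, let $t_G(w)$ be the homomorphism density of $G$ in $w$, and let $p=\int w$. Sidorenko~\cite{Sid93} conjectured that
\begin{equation}\label{eq:sid}
t_G(w)\ge p^{e(G)}
\end{equation}
for every bipartite $G$. The forcing conjecture (see~\cite{CFS}) adds that if $G$ has a cycle, then equality holds only for constant $w$. A graph that satisfies (\ref{eq:sid}) is {\sf common}, that is, $t_G(w)+t_G(1-w)\ge 2^{1-e(G)}$ for every $w$. Burr and Rosta~\cite{BR} conjectured that all graphs are common.

All three conjectures are false. The last was refuted by Sidorenko~\cite{Sid89} and Thomason~\cite{Tho}. The first two were refuted in 2026 by a bipartite graph on $35$ vertices~\cite{OAI}. It is natural to ask how much of them survives.

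The known positive results depend on special structure in $G$. Hatami~\cite{Hat} proved that $t_G(|\cdot|)^{1/e(G)}$ is a norm exactly when $G$ satisfies a H\"older type inequality, and deduced (\ref{eq:sid}) for hypercubes. Conlon and Lee~\cite{CL17} extended this to graphs arising from finite reflection groups. Other proofs need a vertex adjacent to a whole side~\cite{CFS}, or a construction of $G$ by gluing along suitable subsets~\cite{LS,Sze}. The closest result to ours that applies to all bipartite graphs is the theorem of Conlon and Lee~\cite{CL21} that a large enough one-sided blow-up of any bipartite graph satisfies (\ref{eq:sid}). A blow-up changes the local structure completely: it raises the degrees and creates many four-cycles.

In this article we replace blow-ups by covers, which keep all degrees and indeed the whole universal covering tree. Our main result, Theorem~\ref{thm:main}, says that for every $p_0>0$, every connected graph has a connected finite cover that satisfies (\ref{eq:sid}) for all $w$ with $p\ge p_0$. The equality case is the one predicted by the forcing conjecture. In the language of group theory, the Sidorenko and forcing conjectures hold \emph{virtually} at each fixed density, and the Burr--Rosta conjecture holds virtually. No symmetry is assumed, and the theorem applies to the counterexample of~\cite{OAI}.

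Our cover depends on $p_0$, and we do not know whether one cover can serve for all densities. Theorems~\ref{thm:exponent} and~\ref{thm:girth} are partial results in that direction for biregular graphs.

The proof starts from an observation of Vontobel~\cite{Von}: for a fixed finite $w$, the average of $t_G(w)$ over large covers $G$ is governed by the Bethe approximation. This gives a good cover for each $w$ separately. Since $t_G$ is multiplicative under tensor products, a minimax argument lets us exchange the quantifiers, and the regularity lemma reduces the problem to finitely many $w$. These steps lose a factor exponential in the size of $G$. We pay for it by planting a positive density of short cycles in the cover. When $w$ is nearly constant these cycles contribute too little, and we prove instead a local inequality in the spirit of Lov\'asz~\cite{Lov} and Fox and Wei~\cite{FW}. Its radius, unlike theirs, must be independent of the size of $G$. The division into nearly constant and far from constant $w$ also appears in~\cite{KNNVW,KVW}.

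\section{Definitions and main results}

\subsection{Notations and definitions}

Graphs are finite and simple and have no isolated vertices. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. A bipartite graph $G=(A,B;E)$ comes with a fixed bipartition. It is {\sf $(a,b)$-biregular} if all vertices of $A$ have degree $a$ and all vertices of $B$ have degree $b$. A {\sf leaf} is a vertex of degree one.

A {\sf kernel} is a bounded measurable real function $w$ on a product of probability spaces $(X,\mu)\times(Y,\nu)$. We put
$$t_G(w)=\int\prod_{(a,b)\in E}w(x_a,y_b)\prod_{a\in A}d\mu(x_a)\prod_{b\in B}d\nu(y_b),\qquad p(w)=\int w,$$
and $\|w\|_\square=\sup_{S,T}|\int_{S\times T}w|$. Kernels need not be symmetric. The graph $G$ is {\sf Sidorenko} if $t_G(w)\ge p(w)^{e(G)}$ for every nonnegative kernel $w$. It is {\sf $s$-common} if $\sum_i t_G(w_i)\ge s^{1-e(G)}$ whenever $w_1,\dots,w_s$ are nonnegative symmetric kernels with sum $1$.

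A {\sf cover} of a connected graph $H$ is a graph $G$ with a homomorphism $G\to H$ that maps the neighbourhood of each vertex bijectively onto the neighbourhood of its image. All fibres have the same size, the {\sf degree} of the cover. A cover of a bipartite graph inherits its bipartition. We use the standard fact that every connected graph has connected bipartite covers of arbitrarily large girth, which follows from the residual finiteness of free groups.

Suppose that two edges $(a,b)$ and $(a',b')$ of a bipartite cover lie over the same edge of $H$. To {\sf switch} them is to replace them by $(a,b')$ and $(a',b)$. The result is again a cover.

\subsection{Covers of arbitrary graphs}

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph and let $p_0>0$. There is a connected bipartite cover $G$ of $H$ such that every kernel $w$ with values in $[0,1]$ and $p(w)\ge p_0$ satisfies
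$$t_G(w)\ge p(w)^{e(G)}.$$
If $H$ is not a tree, then equality holds only if $w$ is constant almost everywhere.
\end{theorem}

We may apply the theorem to any connected cover of $H$. So $G$ can be required to cover a given cover of $H$, and in particular to have arbitrarily large girth.

\begin{corollary}\label{cor:common}
For every $s\ge2$, every connected graph has a connected cover that is $s$-common.
\end{corollary}
\begin{proof}
Trees are Sidorenko (see Lemma~\ref{lem:good}), and hence $s$-common by convexity. Otherwise apply Theorem~\ref{thm:main} with $p_0=1/(2s)$ to a cover so large that $(1+\frac1{2s})^{e(G)}\ge s$. If every $w_i$ has $p(w_i)\ge p_0$, then we are done by convexity. If not, then some $w_i$ has $p(w_i)\ge\frac1s(1+\frac1{2s})$, and this colour alone contributes at least $s^{1-e(G)}$.
\end{proof}

\begin{remark}
Colour refinement distinguishes all the vertices of the counterexample in~\cite{OAI}. Hence every automorphism of a connected cover of it is a deck transformation, and a nontrivial one fixes no vertex. None of these covers has a reflection to which the Cauchy--Schwarz arguments of~\cite{Hat,CL17} could be applied.
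\end{remark}

\subsection{Biregular graphs}

The next two theorems have no restriction on the density.

\begin{theorem}\label{thm:exponent}
Let $H$ be a connected biregular bipartite graph and let $\epsilon>0$. There is a connected cover $G$ of $H$ such that every kernel $w$ with values in $[0,1]$ satisfies
$$t_G(w)\ge p(w)^{(1+\epsilon)e(G)}.$$
\end{theorem}

\begin{theorem}\label{thm:girth}
For all integers $a,b\ge2$ and $g$ there is a connected $(a,b)$-biregular Sidorenko graph of girth at least $g$.
\end{theorem}

Both are proved by repeatedly gluing copies of a graph along an independent set. Ko and Lee~\cite{KL} used this operation to construct highly connected common graphs, and they noted that their construction creates four-cycles. Theorem~\ref{thm:girth} rests on an order of the gluings that creates no short cycles and still terminates.

\section{Proofs}

\subsection{Entropy}\label{sec:entropy}

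The first lemma below is part of the entropy method of~\cite{LS,Sze}. We include it in the form that we need.

A {\sf host} consists of finite sets $X,Y$, positive weights $\mu,\nu$ on them, and a nonzero nonnegative matrix $w$ on $X\times Y$. The weights need not sum to one, and $t_G(w)$ is defined by the same formula as before. Let $P$ be a probability distribution supported on $\{w>0\}$, let $(x,y)$ have law $P$, and let $I(P)$ be the mutual information of $x$ and $y$. For a bipartite graph $F=(A,B;E)$ put
\begin{align*}
\Phi_F(P)={}&e(F)\big(\Ex\log w(x,y)-I(P)\big)\\
&+|A|\big(\Ent(x)+\Ex\log\mu(x)\big)+|B|\big(\Ent(y)+\Ex\log\nu(y)\big),
\end{align*}
where $\Ent$ is Shannon entropy.

A {\sf $P$-colouring} of $F$ is a random map $\phi$, sending $A$ to $X$ and $B$ to $Y$, under which every edge has law $P$. Its {\sf surplus} is
$$\sigma(\phi)=\Ent(\phi)-\sum_{u\in V(F)}\Ent(\phi(u))+e(F)I(P).$$
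Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\log t_F(w)\ge\Phi_F(P)+\sigma(\phi).
\end{equation}
When $\mu$ and $\nu$ are probability measures, the {\sf natural} distribution is $P(x,y)=w(x,y)\mu(x)\nu(y)/p(w)$. Let $D_1$ and $D_2$ be the relative entropies of its marginals with respect to $\mu$ and $\nu$. Then $\Ex\log w=\log p(w)+I(P)+D_1+D_2$, and so
\begin{equation}\label{eq:natural}
\Phi_F(P)=e(F)\log p(w)+(e(F)-|A|)D_1+(e(F)-|B|)D_2.
\end{equation}

Call $F$ {\sf good} if for every $P$ it has a $P$-colouring with nonnegative surplus. For an independent set $S$ of $F$, the {\sf $m$-page book} of $F$ along $S$ is obtained from $m$ disjoint copies of $F$ by identifying the copies of each vertex of $S$.

\begin{lemma}\label{lem:good}
A single edge is good. Adding a pendant edge and taking a book both preserve goodness. Good graphs are Sidorenko.
\end{lemma}
\begin{proof}
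A single edge has surplus zero. If a new leaf is coloured by the conditional law of $P$ given the colour of its neighbour, then the surplus does not change. If the pages of a book are coloured conditionally independently given $\phi|_S$, then the new surplus is
\begin{equation}\label{eq:book}
m\,\sigma(\phi)+(m-1)\Big(\sum_{u\in S}\Ent(\phi(u))-\Ent(\phi|_S)\Big)\ge m\,\sigma(\phi).
\end{equation}
The last assertion follows from (\ref{eq:gibbs}) and (\ref{eq:natural}) for step functions, and in general by approximation in $L_1$.
\end{proof}

Let $g=2r$ be divisible by four. Colour a path with $r$ edges and both ends in $A$ by the Markov chain $x_0,x_1,\dots,x_r$ in which every edge has law $P$. The cycle of length $g$ is the two-page book of this path along its ends. By (\ref{eq:book}) it has a $P$-colouring $\psi$ whose surplus is the mutual information
$$J(P):=I(x_0;x_r).$$

\begin{lemma}\label{lem:gain}
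Let $\mu,\nu$ be probability measures and let $P$ be natural. If $\|w/p(w)-1\|_\square\ge\delta$ with $0<\delta\le1$, then $D_1+D_2+J(P)\ge(\delta/2)^g$.
\end{lemma}
\begin{proof}
Let $P_1,P_2$ be the marginals of $P$. Choose $S,T$ with $|P(S\times T)-\mu(S)\nu(T)|\ge\delta$. If $|P_1(S)-\mu(S)|$ or $|P_2(T)-\nu(T)|$ is at least $\delta/4$, then Pinsker's inequality gives $D_1+D_2\ge\delta^2/8$, which suffices.

Otherwise $|P(S\times T)-P_1(S)P_2(T)|\ge\delta/2$. Let $f=1_S-P_1(S)$ and let $R:L_2(P_1)\to L_2(P_2)$ be conditional expectation. Then $\|f\|_2\le1$ and $\|Rf\|_2\ge\delta/2$. Jensen's inequality for the spectral measure of $R^*R$ gives
$$\Pr[x_0,x_r\in S]-P_1(S)^2=\langle f,(R^*R)^{r/2}f\rangle\ge\frac{\|Rf\|_2^r}{\|f\|_2^{r-2}}\ge(\delta/2)^r.$$
Pinsker's inequality now gives $J(P)\ge2(\delta/2)^g$.
\end{proof}

\subsection{Planting a cycle}\label{sec:plant}

In Sections~\ref{sec:plant}--\ref{sec:sim}, $H$ is a connected bipartite graph with $e(H)>v(H)$ and maximum degree $\Delta$. Traverse some cycle of $H$ twice. This gives a closed walk whose length $g$ is divisible by four. Put $L=2\Delta^2(g+1)$.

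\begin{lemma}\label{lem:plant}
There is a connected cover $H_1$ of $H$ that has exactly one cycle $C$ of length at most $L$, and $C$ has length $g$.
\end{lemma}
\begin{proof}
Take a cover of girth greater than $10L$. Lift the closed walk, preceded by its last edge, to a path $u_{-1}u_0\dots u_g$. The edges $u_{-1}u_0$ and $u_{g-1}u_g$ lie over the same edge of $H$, and we switch them.

Before the switch, the ball of radius $3L$ around $u_0$ induces a tree. After it, the same vertices induce the disjoint union of a tree and a graph whose only cycle is $C=u_0\dots u_{g-1}$. Any cycle of length at most $L$ must use a new edge, so it lies in this ball and equals $C$. Let $H_1$ be the component containing $C$.
\end{proof}

Note that $e(H_1)>v(H_1)$. A {\sf $C$-cover} is a cover of $H_1$ in which every component of the preimage of $C$ is mapped isomorphically onto $C$. So a $C$-cover of degree $k$ contains $k$ disjoint copies of $C$. Components of $C$-covers are $C$-covers.

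\begin{lemma}\label{lem:small}
In a $C$-cover, a connected subgraph $F$ with at most $L$ edges is either a tree or has exactly one cycle, which is a copy of $C$.
\end{lemma}
\begin{proof}
If $F$ is not a tree, delete leaves repeatedly to obtain a connected graph $F'$ of minimum degree at least two. Its image in $H_1$ is connected, has minimum degree at least two, and has no cycle other than $C$. So the image is $C$, and $F'$ is one of the copies of $C$.
\end{proof}

\subsection{Nearly constant kernels}\label{sec:local}

\begin{proposition}\label{prop:local}
For every $M\ge1$ there is a $\delta\in(0,1]$, depending only on $H_1$ and $M$, such that the following holds. If $0\le w\le M$, $p(w)=1$ and $0<\|w-1\|_\square\le\delta$, then $t_G(w)>1$ for every $C$-cover $G$.
\end{proposition}
\begin{proof}
The implicit constants depend only on $H_1$ and $M$. Let $k$ be the degree of $G$. Put $U=w-1$, so that $|U|\le M$. Let $\lambda>0$ be the norm of $U$ as an operator from $L_2(\nu)$ to $L_2(\mu)$. Since
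$$\lambda^4\le t_{C_4}(U)\le4M^3\|U\|_\square,$$
we may assume that $\lambda$ is as small as we wish. Define
$$d_1(x)=\int U(x,y)\,d\nu(y),\qquad d_2(y)=\int U(x,y)\,d\mu(x),$$
$$\gamma=\|d_1\|_2^2+\|d_2\|_2^2+t_C(U).$$
The last term is $\|U\|_{S_g}^g$, where $S_g$ is the $g$-th Schatten norm. Hence $\lambda^g\le\gamma=O(\lambda^2)$.

For a connected subgraph $F$ of $G$ put $z_F=t_F(U)$. Expanding $\prod(1+U)$ shows that $t_G(w)$ is the sum of $\prod_iz_{F_i}$ over all families $\{F_i\}$ of vertex-disjoint connected subgraphs.

\medskip\noindent{\bf Step 1: Large subgraphs.}
A subgraph $F$ with $j$ edges has an induced matching with at least $j/(2\Delta^2)$ edges. Fix the variables outside this matching. The integral then factors over the edges of the matching, and each factor is at most $\lambda$ times the $L_\infty$ norms of the other terms in it. Therefore
$$|z_F|\le M^j\lambda^{j/(2\Delta^2)}.$$
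At most $\Delta^{2j}$ connected subgraphs with $j$ edges contain a given vertex $u$. So for small $\lambda$,
\begin{equation}\label{eq:large}
\sum_{F\ni u,\ e(F)>L}v(F)2^{v(F)}|z_F|=O(\lambda^{g+1})=O(\lambda\gamma).
\end{equation}

\noindent{\bf Step 2: Small subgraphs.}
Suppose that $e(F)\le L$. By Lemma~\ref{lem:small} there are four cases.
\begin{itemize}
\item[{\bf (i):}] $F$ is a star with $j$ edges. Then $z_F=\int d_i^j$, where $i$ is determined by the side of the centre. This is $0$ for $j=1$ and $O(\gamma)$ for $j\ge2$.

\item[{\bf (ii):}] $F$ is a copy of $C$. Then $z_F=t_C(U)$.

\item[{\bf (iii):}] $F$ is a tree but not a star. Choose two leaves with distinct neighbours $u,u'$. Integrating out these leaves produces a factor $d_1$ or $d_2$ at each of $u$ and $u'$. Integrating out everything else off the path from $u$ to $u'$ produces bounded multipliers along it. The path has at least one edge, so $z_F=O(\lambda\gamma)$.

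\item[{\bf (iv):}] $F$ is a copy of $C$ with trees attached, and the tree at some vertex $u$ of the cycle is nontrivial. Write $z_F=\int fh$, where $f$ and $h$ are functions of the variable at $u$. Here $f$ is the integral over that tree, and $h$ is the integral over the rest of $F$. The tree has a leaf other than $u$, so $\|f\|_2=O(\gamma^{1/2})$.

The function $h$ is the diagonal of a product of $g$ copies of $U$ or $U^*$, interlaced with bounded multipliers. Bounding the $g-2$ inner copies by their operator norm gives $\|h\|_\infty=O(\lambda^{g-2})$. Also $\int|h|=\int{\rm sgn}(h)h$ is the trace of such a product, so H\"older's inequality for Schatten norms gives $\|h\|_1=O(t_C(U))$. Thus $\|h\|_2=O(\lambda\gamma^{1/2})$ and $z_F=O(\lambda\gamma)$.
\end{itemize}
Since $d_i\ge-1$ and $\int d_i=0$, the stars with at least two edges centred at a vertex of degree $m$ contribute in total
$$\int\big((1+d_i)^m-1-md_i\big)\ge(m-1)\|d_i\|_2^2.$$
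The graph $G$ has $k$ disjoint copies of $C$, and hence at least $k$ vertices of degree at least two on each side. Together with (\ref{eq:large}) this gives
\begin{equation}\label{eq:first}
\sum_Fz_F\ge k\gamma-O(k\lambda\gamma),\qquad
\zeta:=\max_u\sum_{F\ni u}v(F)2^{v(F)}|z_F|=O(\gamma).
\end{equation}

\noindent{\bf Step 3: Taking logarithms.}
We use the standard induction for polymer models~\cite{Dob}. We may assume that $\zeta\le1/4$. For $S\subseteq V(G)$ let $Z(S)$ be the above sum over families, restricted to subgraphs inside $S$. For $u\in S$,
$$\frac{Z(S)}{Z(S\setminus u)}=1+\sum_{F\ni u,\ V(F)\subseteq S}z_F\,\frac{Z(S\setminus V(F))}{Z(S\setminus u)}.$$
We claim that the left-hand side lies in $[1-\zeta,1+\zeta]$. By induction on $|S|$, each ratio on the right is a product of $v(F)-1$ reciprocals of numbers in this interval. So it is positive, it is at most $2^{v(F)}$, and it differs from $1$ by at most $v(F)2^{v(F)}\zeta$. This proves the claim. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, it also gives
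$$\log\frac{Z(S)}{Z(S\setminus u)}\ge\sum_{F\ni u,\ V(F)\subseteq S}z_F-2\zeta^2.$$
Delete the vertices of $G$ one at a time and add these inequalities. By (\ref{eq:first}),
$$\log t_G(w)\ge\sum_Fz_F-2v(G)\zeta^2\ge k\gamma(1-O(\lambda))>0.$$
\end{proof}

\subsection{Finitely many hosts}\label{sec:sim}

For a host $w$ and a distribution $P$ as in Section~\ref{sec:entropy}, put
$$\Psi(P)=\Phi_{H_1}(P)+J(P).$$
The goal of this section is the following.

\begin{proposition}\label{prop:sim}
Let $w_1,\dots,w_N$ be hosts, let $P_i$ be a distribution with rational values supported on $\{w_i>0\}$, and let $\eta>0$. There is a connected $C$-cover $G$, of some degree $k$, such that
$$\log t_G(w_i)\ge k(\Psi(P_i)-\eta)\qquad\mbox{for all } i.$$
\end{proposition}

We begin with a single host. The next lemma is Vontobel's computation~\cite{Von}, with the cycles kept intact.

\begin{lemma}\label{lem:moment}
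Let $w$ be a host, let $P$ have rational values, and let $H_2$ be a connected $C$-cover of degree $k_0$. For arbitrarily large $n$ there is a cover $G$ of $H_2$ of degree $n$ that is a $C$-cover and satisfies
$$\log t_G(w)\ge nk_0\Psi(P)-O(\log n).$$
Here the implicit constant does not depend on $n$.
\end{lemma}
\begin{proof}
The law of the colouring $\psi$ of $C$ has rational values. Let $n$ be a multiple of their denominators. Build $G$ on $V(H_2)\times\{1,\dots,n\}$ as follows. Over each edge of the $k_0$ copies of $C$ place the identity matching. Over every other edge place an independent uniformly random perfect matching.

Consider the colourings of $V(G)$ with two properties. Over each copy of $C$, the empirical distribution of the $n$ coloured cycles is exactly the law of $\psi$. Over each remaining vertex, the empirical distribution is exactly the appropriate marginal of $P$. By Stirling's formula and the definition of surplus, the logarithm of the number of these colourings is
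$$nk_0\big(|A|\Ent(x)+|B|\Ent(y)-gI(P)+J(P)\big)+O(\log n),$$
where $A,B$ are the sides of $H_1$.

Fix such a colouring. A random matching has joint empirical distribution $P$ with probability
$$\frac{\prod_x(nP_1(x))!\,\prod_y(nP_2(y))!}{n!\,\prod_{x,y}(nP(x,y))!}=\exp\big(-nI(P)+O(\log n)\big),$$
where $P_1,P_2$ are the marginals. There are $k_0(e(H_1)-g)$ random matchings. If they all have this property, then the colouring contributes
$$\exp\Big(nk_0\big(e(H_1)\Ex\log w+|A|\Ex\log\mu+|B|\Ex\log\nu\big)\Big)$$
to $t_G(w)$. Multiplying these estimates gives $\Ex\,t_G(w)\ge\exp(nk_0\Psi(P)-O(\log n))$.
\end{proof}

Call a host {\sf connected} if its positive entries form a connected bipartite graph on $X\cup Y$.

\begin{lemma}\label{lem:join}
There are connected $C$-covers of arbitrarily large degree. Moreover, given connected hosts $w_1,\dots,w_N$, there are an integer $k_1$ and a constant $\kappa>0$ such that the following holds. For any connected $C$-covers $G',G''$ of degrees $k',k''$, there is a connected $C$-cover $G$ of degree $k'+k''+k_1$ with
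$$t_G(w_i)\ge\kappa\,t_{G'}(w_i)\,t_{G''}(w_i)\qquad\mbox{for all } i.$$
\end{lemma}
\begin{proof}
Since $e(H_1)>v(H_1)$, some edge $e_0$ outside $C$ lies on a cycle of $H_1$. In any cover, every edge over $e_0$ lies on a cycle. Hence switching two edges over $e_0$ from different components of a $C$-cover merges these components and leaves a $C$-cover. Starting from many copies of $H_1$, we obtain the first assertion.

Suppose that each host has at most $q$ vertices in all. Since the degrees are bounded, a large enough connected $C$-cover $R$ has two edges $f_1,f_2$ over $e_0$ at distance at least $q$. Let $k_1$ be the degree of $R$.

For any two edges $(x,y)$ and $(x',y')$ of one of the hosts, there is a homomorphism from $R$ to that host sending $f_1$ to $(x,y)$ and $f_2$ to $(x',y')$. Indeed, take a walk $z_0,z_1,\dots$ that starts with $x,y$, traverses the second edge within $q+1$ steps, and then oscillates on it. Send each vertex of $R$ to $z_j$, where $j$ is its distance from the end of $f_1$ in $A$. The contribution of such a homomorphism to $t_R(w_i)$ is at least some $\kappa_0>0$, which depends only on $R$ and the hosts.

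Choose edges $f'$ of $G'$ and $f''$ of $G''$ over $e_0$. In the disjoint union of $G'$, $R$ and $G''$, switch $f'$ with $f_1$ and $f''$ with $f_2$. This gives a connected $C$-cover $G$. Any homomorphisms from $G'$ and $G''$ to the host $w_i$ can be extended to $R$ so that $f_1$ has the same image as $f'$, and $f_2$ has the same image as $f''$. Then the switches do not change the product of the weights. So we may take $\kappa=\kappa_0$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:sim}.}

\medskip\noindent{\bf Step 1: Reduction to connected hosts.}
Let $P$ give masses $\alpha_j$ to the components of its host, and let $P^j$ be the conditional distributions. Each of $\Ent(x)$, $\Ent(y)$, $I(P)$ and $J(P)$ equals the $\alpha$-average of its values for the $P^j$, plus $\Ent(\alpha)$. Therefore
$$\Psi(P)=\sum_j\alpha_j\Psi(P^j)+(v(H_1)-e(H_1)+1)\Ent(\alpha)\le\max_j\Psi(P^j).$$
Restricting a host to one component cannot increase $t_G$. So we may assume that every $w_i$ is connected. Take $k_1$ and $\kappa$ from Lemma~\ref{lem:join}. Let $H_2$ be a connected $C$-cover whose degree $k_0$ is large in terms of $k_1$, $\kappa$, $\eta$ and the numbers $\Psi(P_i)$.

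\medskip\noindent{\bf Step 2: Exchanging the quantifiers.}
Let $\cal G$ be the set of connected $C$-covers of degree at least $k_0$. To $G\in\cal G$ of degree $k$ assign the vector $u(G)\in\mathbb R^N$ with coordinates
$$u_i(G)=\frac1k\log t_G(w_i)-\Psi(P_i).$$
These vectors form a bounded set. For the lower bound, map $G$ onto a single edge of the host. We claim that their convex hull contains a vector all of whose coordinates exceed $-\eta/2$.

Suppose not. Separating the convex hull from this open orthant gives a nonzero vector $\theta\ge0$ with $\langle\theta,u(G)\rangle\le-\frac\eta2\sum_i\theta_i$ for all $G\in\cal G$. By boundedness we may perturb and rescale $\theta$ so that its coordinates are nonnegative integers and
\begin{equation}\label{eq:sep}
\langle\theta,u(G)\rangle\le-\frac\eta4\sum_i\theta_i\qquad\mbox{for all }G\in{\cal G}.
\end{equation}
Consider the host $w=\bigotimes_iw_i^{\otimes\theta_i}$, with the product weights, and the distribution $P=\bigotimes_iP_i^{\otimes\theta_i}$. We have
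$$\log t_G(w)=\sum_i\theta_i\log t_G(w_i),\qquad\Psi(P)=\sum_i\theta_i\Psi(P_i).$$
Let $G$ be given by Lemma~\ref{lem:moment} for $w$, $P$ and $H_2$. Every component of $G$ covers $H_2$, and so belongs to $\cal G$. Adding (\ref{eq:sep}) over the components, weighted by their degrees, gives
$$\log t_G(w)\le nk_0\Big(\Psi(P)-\frac\eta4\sum_i\theta_i\Big).$$
For large $n$ this contradicts Lemma~\ref{lem:moment}, and the claim follows.

\medskip\noindent{\bf Step 3: Joining the pieces.}
The convex combination in the claim may be taken to have rational coefficients. Hence there are $G_1,\dots,G_s\in\cal G$, with repetitions allowed and with total degree $k\ge sk_0$, such that
$$\sum_j\log t_{G_j}(w_i)\ge k(\Psi(P_i)-\eta/2)\qquad\mbox{for all }i.$$
Join them by $s-1$ applications of Lemma~\ref{lem:join}. This increases the degree by at most $kk_1/k_0$, and it decreases the left-hand side by at most $k|\log\kappa|/k_0$. For large $k_0$ the resulting connected cover is as required.
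\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem~\ref{thm:main}}

Passing to a cover, we may assume that $H$ is bipartite. A tree is good, so in that case $G=H$ works.

If $H$ has exactly one cycle, let $G$ be a connected cover in which the length $g$ of the cycle is divisible by four. Then $G$ is obtained from this cycle by adding pendant edges, so it has a $P$-colouring of surplus $J(P)$. By (\ref{eq:gibbs}), (\ref{eq:natural}) and Lemma~\ref{lem:gain},
$$\log t_G(w)\ge e(G)\log p(w)+\big(\|w/p(w)-1\|_\square/2\big)^g$$
for step functions, and hence for all $w$. This proves the theorem in that case.

Now assume that $e(H)>v(H)$. Take $H_1$ from Lemma~\ref{lem:plant}, and take $\delta$ from Proposition~\ref{prop:local} with $M=\max(1,1/p_0)$. Let $\xi\le1/2$ be the reciprocal of an integer, small in terms of $H_1$, $p_0$ and $\delta$. Put $\epsilon=\xi^3(\xi/2)^\Delta/\Delta$.

We use Szemer\'edi's regularity lemma~\cite{Szem} in the following standard form. There is a $q_0=q_0(\epsilon)$ such that for every $[0,1]$-valued kernel on atomless spaces, $X$ and $Y$ can each be partitioned into $q\le q_0$ parts of equal measure so that all but $\epsilon q^2$ cells are {\sf regular}. This means that, with the measure on the cell normalized, the kernel differs from its average on the cell by at most $\epsilon$ in the cut norm. Multiplying $X$ and $Y$ by $[0,1]$, we may always assume that they are atomless.

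Let $\cal N$ be the finite set of nonzero $q\times q$ matrices, $q\le q_0$, whose entries are multiples of $\xi$ in $[0,1]$. Give each of them the uniform weights and its natural distribution. Apply Proposition~\ref{prop:sim} to $\cal N$ with $\eta=\frac12(\delta/4)^g$. We obtain a connected $C$-cover $G=(A,B;E)$ of some degree $k$, and we show that it satisfies the theorem.

Let $w$ be a nonconstant $[0,1]$-valued kernel with $p=p(w)\ge p_0$. If $\|w/p-1\|_\square\le\delta$, then Proposition~\ref{prop:local} gives $t_G(w)>p^{e(G)}$. So suppose that $\|w/p-1\|_\square>\delta$, and take partitions as above. Let $w'$ be zero on the irregular cells. On each regular cell let it be the average of $w$, rounded down to a multiple of $\xi$. Then $\|w-w'\|_\square\le3\xi$, and $p'=p(w')$ satisfies $p-3\xi\le p'\le p$. For small $\xi$ we therefore have $w'\in\cal N$ and $\|w'/p'-1\|_\square\ge\delta/2$.

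\begin{claim}\label{claim:count}
We have $t_G(w)\ge(1-\xi)^{v(G)+e(G)}\,t_G(w')$.
\end{claim}
\begin{proof}
This is the usual greedy embedding, whose error terms do not depend on $v(G)$. Assign a part to each vertex of $G$ so that every edge $(a,b)$ receives a cell on which $w'>0$. Let $\rho_{ab}\ge\xi$ be the average of $w$ on this cell. Normalize the measure on each part, and choose the points $x_a$, $a\in A$, one at a time.

For $b\in B$ let $f_b(y)$ be the product of $w(x_a,y)$ over the neighbours $a$ of $b$ that have already been treated. We require that each choice of $x_a$ multiplies $\int f_b$ by at least $(1-\xi)\rho_{ab}$, for every neighbour $b$ of $a$. Then always $\int f_b\ge(\xi/2)^\Delta$.

Suppose that the points $x_a$ violating the requirement for a given $b$ form a set $S$ of measure $m$. Then
$$m\,\xi^2(\xi/2)^\Delta\le\iint1_S(x)\,(\rho_{ab}-w(x,y))\,f_b(y)\le\epsilon,$$
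so $m\le\xi/\Delta$. Hence the permitted choices of $x_a$ have measure at least $1-\xi$. After integrating over the points $y_b$, the normalized integral is at least $(1-\xi)^{|A|+e(G)}\prod_{(a,b)\in E}\rho_{ab}$. Summing over all assignments proves the claim.
\end{proof}

Let $P$ be the natural distribution of $w'$. By (\ref{eq:natural}) and Lemma~\ref{lem:gain},
$$\Psi(P)\ge e(H_1)\log p'+(\delta/4)^g=e(H_1)\log p'+2\eta.$$
The choice of $G$ and Claim~\ref{claim:count} now give
$$\frac1k\log t_G(w)\ge e(H_1)\log(p-3\xi)+\eta+(v(H_1)+e(H_1))\log(1-\xi).$$
The number $\eta$ does not depend on $\xi$, and $p\ge p_0$. So for small $\xi$ the right-hand side exceeds $e(H_1)\log p$. As $e(G)=ke(H_1)$, we conclude that $t_G(w)>p^{e(G)}$.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem~\ref{thm:exponent}}

Let $H$ be $(a,b)$-biregular. We may assume that $a,b\ge2$, since otherwise $H$ is a star.

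\medskip\noindent{\bf Step 1: A symmetric cover.}
Choose permutations $\alpha,\beta$ of $E(H)$ whose cycles are the sets of edges at the vertices of $A$ and of $B$, respectively. Let $Q$ be the group that they generate, acting on the right. Let $\Gamma$ be the bipartite graph in which each $q\in Q$ is an edge joining the cosets $q\langle\alpha\rangle$ and $q\langle\beta\rangle$. For a fixed edge $e_0$ of $H$, the map $q\mapsto e_0q$ makes $\Gamma$ a cover of $H$. The group $Q$ acts on $\Gamma$ by left multiplication, simply transitively on the edges. The element $q\alpha q^{-1}$ fixes the vertex $q\langle\alpha\rangle$ and permutes its edges cyclically.

\medskip\noindent{\bf Step 2: A good graph that almost covers $\Gamma$.}
A {\sf piece} is a connected good graph $F$ together with a homomorphism $\ell:F\to\Gamma$ that is injective on every neighbourhood. We require that all vertices of $F$ on the side $B$ have degree $b$, and that all vertices on the side $A$ have degree $a$ or $1$. We call $\ell$ the labelling. A star with $b$ leaves is a piece.

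Given a piece with $n>0$ leaves, choose a label $h$ carried by at least $n/|Q|$ of them. Let $S$ be the set of leaves with this label. Take the $a$-page book of $F$ along $S$, and label its $i$-th page by $\tau^i\ell$, where $\tau\in Q$ rotates the edges at $h$. This is again a piece. The number of edges is multiplied by $a$, and the number of leaves by at most $a(1-1/|Q|)$. Repeating this, we reach a piece $F$ with at most $\epsilon\,e(F)/(a|Q|)$ leaves.

\medskip\noindent{\bf Step 3: Completing the cover.}
Take $|Q|$ disjoint copies of $F$, labelled by $q\ell$ for $q\in Q$. Fix a leaf $z$ of $F$. The pendant edges at the copies of $z$ carry each edge of $\Gamma$ exactly once as a label. So for each edge $f$ of $\Gamma$, exactly $a-1$ copies of $z$ are labelled by the end of $f$ in $A$ but have no edge labelled $f$.

For each vertex of $\Gamma$ on the side $B$, add $a-1$ new vertices with that label. For each $f$, match the above $a-1$ copies of $z$ to the new vertices labelled by the end of $f$ in $B$. Doing this separately for every leaf $z$ produces a cover of $\Gamma$. Let $G$ be one of its components.

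Suppose that $G$ contains $m$ copies of $F$, and that $n_z$ of its new vertices were added for the leaf $z$. Then $n_z\le a|Q|$. Let $F^+$ be obtained from $F$ by attaching $n_z$ pendant edges at each $z$. Let $G^+$ be the $m$-page book of $F^+$ along the added vertices. Then $G$ is a spanning subgraph of $G^+$, and
$$e(G^+)\le(1+\epsilon)m\,e(F)\le(1+\epsilon)e(G).$$
By Lemma~\ref{lem:good}, $G^+$ is Sidorenko. Since $0\le w\le1$, we get $t_G(w)\ge t_{G^+}(w)\ge p(w)^{(1+\epsilon)e(G)}$.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem~\ref{thm:girth}}

A {\sf move} replaces a connected bipartite graph by its $a$-page book along a nonempty set $S$ of leaves in $A$ whose pairwise distances are at least $g$. The vertices of $S$ acquire degree $a$, and every other vertex is replaced by copies of the same degree. A cycle that is not contained in one page includes a path, within one page, between two distinct vertices of $S$. So moves preserve the property of having girth at least $g$. They also preserve connectedness and goodness.

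Say that a set $Z$ of leaves in $A$ can be {\sf cleared} if there is a finite sequence of moves, each along copies of vertices of $Z$, after which no copy of a vertex of $Z$ is a leaf.

\begin{claim}
Let $r\ge1$. In every connected bipartite graph $F$, every set $Z$ of leaves in $A$ with pairwise distances at least $r$ can be cleared.
\end{claim}
\begin{proof}
For $r\ge g$ one move suffices. So it is enough to deduce the claim for $r$ from the claim for $2r$. Write $Z=\{z_1,\dots,z_m\}$. We clear the copies of $z_1$, then the copies of $z_2$, and so on.

Let $F_i$ be the graph that we have after treating $z_1,\dots,z_{i-1}$, and let $\pi:F_i\to F$ send each copy to its original. Put $T=\pi^{-1}\{z_1,\dots,z_{i-1}\}$. Every move so far was along copies of these vertices. By induction on the number of moves, $\pi$ is injective on each component of $F_i-T$.

Hence a path between two distinct copies of $z_i$ must meet $T$. Its image is a walk from $z_i$ to some $z_j$ with $j<i$ and back, so its length is at least $2r$. The copies of $z_i$ are still leaves, and by the claim for $2r$ they can be cleared. This creates no leaves among the copies of $z_1,\dots,z_{i-1}$.
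\end{proof}

Apply the claim to the leaves of a star with $b$ edges whose centre is in $B$. The result is connected, good, $(a,b)$-biregular and of girth at least $g$. By Lemma~\ref{lem:good} it is Sidorenko.
\hfill\rule{2mm}{2mm}

\section{Concluding remarks and open questions}

\begin{itemize}
\item Does every connected graph have a connected cover that is Sidorenko? The proof of Theorem~\ref{thm:main} needs $p_0$ in two places: to bound $w/p(w)$ in Proposition~\ref{prop:local}, and to reduce to finitely many hosts. Is Theorem~\ref{thm:exponent} at least true without biregularity?

\item The graphs in Theorem~\ref{thm:girth} have the same universal cover as every connected $(a,b)$-biregular graph. Our proof gives no control over which of these graphs they cover. Can they be made to cover a prescribed one?

\item Our covers are enormous. Does a uniformly random cover of large degree satisfy the conclusion of Theorem~\ref{thm:main} with high probability?

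\item Corollary~\ref{cor:common} shows that every bipartite graph has a common cover. Is every bipartite graph itself common?
\end{itemize}

\end{document}
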